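\documentclass{article}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\mm}{{\ominus}}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\susp}{\Sigma^\infty_+}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\SP}{\mathit{SP}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{lemma}{Lemma}[subsection]
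\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]%
{\begin{numbered}{\normalfont\bfseries #1}\normalfont}{\end{numbered}}

\begin{document}

\title{Cancellation in objective linear algebra,\\
measured against the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the signed sets of objective linear algebra relate to the
sphere spectrum. Coherent cancellation along sign-reversing involutions gives
the sphere spectrum away from $2$; the prime $2$ is lost for every choice of
signs, but is recovered with sixth roots of unity. Making the exterior powers
of a one-dimensional object vanish in degrees $2$ to $n$ removes from the
stable stems exactly the torsion at the primes up to $n$.
\end{abstract}

\begin{center}
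\begin{minipage}{120mm}
\small\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Background}

{\em Two ways of subtracting finite sets.}
Homotopy theory subtracts finite sets by group completing the groupoid of
finite sets and bijections. The result is the sphere spectrum
$\Sph$~\cite{BP}. Its components form the integers, and its higher homotopy
groups, the stable stems, record what remains of the permutations. But an
element of $\Sph$ has no points, and one cannot take fibres or pullbacks
over it.

These operations are the substance of {\em objective linear
algebra}~\cite{BHW,GKT}, where a matrix is a span of groupoids and matrices are
multiplied by pullback. Kock and M\o ller~\cite{KM} found a way to subtract
without giving them up. They work over $\PP=BO(1)$, so that each arrow of a
groupoid is even or odd, and each scalar has a positive and a negative part. A
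connected groupoid with an odd automorphism is called {\em non-orientable},
and counts as the zero vector space. This is how cancellation enters their
theory. It is the reason, for instance, why the exterior power
$\Lambda^kX=X^k/\Sigma_k$ counts as zero once $k$ exceeds the dimension
of~$X$.

{\em The comparison problem.}
Kock and M\o ller identify the conflict between the combinatorics of finite
sets and the algebra of $\Sph$ as the central difficulty of the subject. They
require of any notion of signed set that it be related to $\Sph$, and they
raise the possibility that no single model reconciles the two sides. As further
work they propose a general study of cancellations, the replacement of signs by
other roots of unity, and, following Kapranov~\cite{Kap}, the replacement of
$\PP$ by the whole zero component of $\Sph$. The cardinality they construct is
rational, so it cannot see any of the stable stems.

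\subsection{Contributions}

{\em Cancellation as a quotient.}
We give the comparison problem a precise form and solve it. Let $P$ be any
connected space. We leave the base category of finite groupoids over $P$
untouched, and consider the spans whose left leg has finite sets as fibres. For
$P=\PP$ the scalars are then exactly the signed finite sets. A {\em
cancellation principle} is a non-empty class $\NN$ of connected groupoids over
$P$ which are to be declared zero. We do this in the $\infty$-categorical
sense, so that two reasons for the same cancellation are not automatically
identified. Additive inverses then appear without any group completion, and the
scalars form a ring spectrum $R_\NN$. It maps to the scalars of every additive
theory of cardinality in which the members of $\NN$ count as zero. The problem
is to understand the unit map $\Sph\to R_\NN$.

{\em Signs give the sphere spectrum away from $2$.}
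The principle $\langle\PP\rangle$ generated by $\PP$ itself expresses
cancellation by sign-reversing involutions. We show (Theorem~\ref{thm:inv})
that
$$
\pi_0R_{\langle\PP\rangle}=\Z
\qquad\text{and}\qquad
\Sph[\tfrac12]\simeq R_{\langle\PP\rangle}[\tfrac12].
$$
Thus the two-element group of signs already retains all the odd torsion in the
stable stems. The loss of the prime $2$ is unavoidable. For {\em every} space
$P$ and {\em every} principle with $\pi_0R_\NN=\Z$, the $2$-local sphere fails
to be even a retract of $(R_\NN)_{(2)}$. The same holds for every principle
over the zero component of $\Sph$ (Theorem~\ref{thm:nogo}).

{\em Sixth roots of unity retain all of it.}
For $P=BA$, with $A$ finite abelian, we decide for every principle and every
prime $p$ whether the $p$-local sphere survives. The answer is a condition on
centralisers of Sylow subgroups (Theorem~\ref{thm:criterion}). For the analogue
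$\langle BA\rangle$ of the involution principle we obtain
(Theorem~\ref{thm:six})
$$
\Sph\to R_{\langle BA\rangle}\text{ has a retraction}
\quad\Longleftrightarrow\quad
|A|\text{ has two distinct prime factors.}
$$
So there is a single objective model which contains the entire sphere spectrum,
although none is equal to it. The smallest has
$-1=\zeta+\zeta^2+\dots+\zeta^5$, with $\zeta$ of order six.

{\em Exterior powers remove one prime at a time.}
Our main computation concerns the cancellations behind determinants. The
groupoid $BC_2$, with all arrows even, is one-dimensional. Let $\EE_n$ be the
principle generated by $\Lambda^k(BC_2)$ for $2\le k\le n$. We prove
(Theorem~\ref{thm:main}) that
$$
\pi_0R_{\EE_n}=\Z
\qquad\text{and}\qquad
\pi_iR_{\EE_n}=(\pi_i\Sph)[\tfrac1{n!}]\quad\text{for all }i>0.
$$
The $p$-torsion of the stable stems is thus unaffected until the $p$th exterior
power is reached. At that point all of it disappears, and the quotient creates
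no new homotopy in its place. In the limit the scalars are exactly the
integers. Consequently every multiplicative cardinality in which exterior
powers above the dimension vanish is linear over $\Z$
(Corollary~\ref{cor:det}).

The proof starts from the square of a Gauss sum, which converts the vanishing
of the $p$th exterior power into a relation among the endomorphisms of $BC_p$.
The Segal conjecture carries this relation over to stable summands of
classifying spaces, where it kills all but the first term of the resolution of
$\Z$ given by the Whitehead conjecture.

\subsection{Related work}

The span categories used here are due to Kock and M\o ller, over $\PP$
in~\cite{KM} and over $BA$ in~\cite{KM2}. The involution principle goes back to
Garsia and Milne~\cite{GM}, and the basic obstacles to negative sets were
explained by Schanuel~\cite{Scha}. Baas, Dundas, Richter and
Rognes~\cite{BDRR} give a multiplicative model of group completion; it adjoins
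formal differences, and is not a quotient of the kind studied here. Spans of
signed sets have also been used to construct spectra in knot theory~\cite{SSS}.

Our tools are spectral Mackey functors~\cite{Bar,GuM}, which for $P=1$ describe
global homotopy theory for finite groups~\cite{Lenz}. The computation of
$R_{\EE_n}$ rests on three theorems, recalled in \ref{inputs}: the Segal
conjecture~\cite{Car,LMM}, the splittings of Mitchell and Priddy~\cite{MP}, and
the Whitehead conjecture of Kuhn and Priddy~\cite{Kuhn82,KP,Kuhn}. The nearest
earlier interpolation between $\Sph$ and $\Z$ is the filtration by symmetric
products $\SP^n(\Sph)$. Schwede~\cite{Schw} showed that its $n$th stage imposes
a single relation, attached to $\Sigma_n$, on Burnside rings. That filtration
needs infinitely many steps to reach $\Z$ at any given prime, whereas the
$R_{\EE_n}$ are commutative ring spectra and need one.

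It is known that roots of unity can be adjoined to commutative ring spectra
away from their order~\cite{SVW}, and that there are obstructions at primes
dividing the order~\cite{Dev,Law}. Theorem~\ref{thm:nogo} belongs to this
circle of ideas, but assumes no commutativity; it uses the Tate vanishing
theorem of Greenlees and Sadofsky~\cite{GS}. Lemma~\ref{lem:visible} is a
relative of the theorem of Benson, Grodal and Henke~\cite{BGH} that cohomology
theories of large height detect control of fusion, and follows them in using
the character theory of~\cite{HKR}.

\subsection{Outlook}

We do not compute the $2$-primary part of $R_{\langle\PP\rangle}$. It is
acyclic for all Morava $K$-theories of positive finite height at $2$, by
Lemmas~\ref{lem:norm} and~\ref{lem:unip}, and its homotopy groups deserve a
combinatorial description. There are also principles strictly between $\Sph$
and $\Z$ at an odd prime: Example~\ref{ex:height-one} retains precisely the
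first chromatic layer. We do not know whether the connective image-of-$J$
spectrum itself is the $p$-localisation of some $R_\NN$.

\subsection{Organisation of the paper}

Section 2 defines the ring spectra $R_\NN$ and expresses them through Mackey
functors. Section 3 decides when the sphere spectrum survives. Section 4 treats
exterior powers; of Section 3 it uses only \S\ref{sub:survives}.

\section{Cancellation}

Categories are $\infty$-categories, and fibres, pullbacks and quotients are
taken in the homotopy sense. We write $\Map$ for mapping spaces and $\map$ for
mapping spectra. For a space $X$, the homology $E_*(X)$ is unreduced.

\subsection{Integral spans}

\begin{para}{The category $\LL_P$.}
Let $P$ be a connected space with base point $\e:1\to P$. A span
$I\leftarrow M\to J$ of finite groupoids over $P$ is {\em integral} if its left
leg is faithful, that is, a finite covering. Integral spans compose by pullback
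and form a category $\LL_P$ (see~\cite{Bar}). It is semiadditive, with disjoint
union as sum. A map over $P$ is regarded as a span with identity left leg. For
$P=\PP$ we obtain the category $\mathbf{lin}^\pm$ of~\cite{KM} with all its
objects, but with morphisms restricted so as to exclude fractions.

Write $\widetilde J$ for the fibre of $J\to P$ over $\e$. A morphism $\e\to J$
is a finite set with a map to $\widetilde J$, so $\Map(\e,J)$ is the free
$E_\infty$-monoid on $\widetilde J$. The {\em scalars} are the endomorphisms of
$\e$. They are the finite sets labelled in $\Omega P$.
\end{para}

\begin{para}{Phases.}
A connected object is a pointed map $BG\to P$ with $G$ finite. We call the
induced homomorphism $h:G\to\pi_1P$ its {\em phase}. A groupoid given without a
map to $P$ is understood to have the constant one.

If $P=BA$ with $A$ finite abelian, then $\widetilde J\to J$ is a principal
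$A$-covering. In this case $\LL_P$ is symmetric monoidal with unit $\e$: the
object $I*J$ is the groupoid $I\times J$ with phases multiplied, and $*$
distributes over sums. For $P=\PP$ we write $\mm$ for the non-trivial element
of $O(1)$, and also for the corresponding scalar. For a groupoid $X$ with all
arrows even, $\Lambda^kX$ is $X^k/\Sigma_k$ with phase the sign of the
permutation. In particular $\Lambda^k(1)=B\Sigma_k$ and $\Lambda^2(1)=\PP$.
\end{para}

\begin{para}{Double cosets.}
Let $P=BA$, and let $H\le G$ be a subgroup on which the phase is trivial. The
map $i:BH\to BG$ is faithful, so the reversed span $i^\top$ is integral.
Computing the pullback $BH\times_{BG}BH$ gives
\begin{equation}\label{eq:cosets}
i^\top\circ i\ \simeq\sum_{g\in H\backslash G/H}
h(g)\cdot\big(BH\leftarrow B(H\cap g^{-1}Hg)\to BH\big),
\end{equation}
where the right leg is conjugation by $g$. For $H=1$ this holds over any $P$.
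\end{para}

\subsection{Cancellation principles}

\begin{para}{Definition.}
A {\em cancellation principle} is a non-empty class $\NN$ of connected objects
of $\LL_P$. The quotient $\LL_P/\NN$ is the localisation of $\LL_P$ at the
inclusions $I\to I\sqcup N$ with $N\in\NN$. For $P=BA$ we call $\NN$ {\em
multiplicative} if $N*J\in\NN$ for all $N\in\NN$ and all connected $J$. Angle
brackets denote the multiplicative principle generated by given objects.
\end{para}

\begin{lemma}\label{lem:quotient}
The category $\LL_P/\NN$ is semiadditive, and $\LL_P\to\LL_P/\NN$ is the
universal sum-preserving functor to a semiadditive category that sends $\NN$ to
zero. Every scalar in $\LL_P/\NN$ has an additive inverse. If $\NN$ is
multiplicative, the quotient is additive and the quotient functor is symmetric
monoidal.
\end{lemma}

\begin{proof}
The inverted maps are stable under adding an object, and localisation commutes
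with finite products of categories. Hence the adjunctions which exhibit
$\sqcup$ as both sum and product, and $\emptyset$ as zero object, descend to
the quotient. A sum-preserving functor inverts all $I\to I\sqcup N$ exactly
when it kills $N$.

Choose $BG\in\NN$. By \eqref{eq:cosets} with $H=1$, the scalar
$1+\sum_{g\ne1}h(g)$ factors through $BG$. So $1$ has an additive inverse in
the quotient, and therefore so does every scalar. In the multiplicative case
the inverted maps are also stable under $*$, up to composition, so the
localisation is symmetric monoidal \cite[Proposition~4.1.7.4]{HA}. The scalar
$-1$ then acts on all objects.
\end{proof}

\begin{para}{The ring of scalars.}
By the lemma, the space $\End(\e)$ in $\LL_P/\NN$ is the underlying space of a
connective ring spectrum. We denote it $R_\NN$. It is an $E_\infty$-ring when
$\NN$ is multiplicative.
\end{para}

\begin{para}{Example: the involution principle.}
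The odd automorphism in $\PP$ is central and of order two. It identifies the
identity span of $\PP$ with its multiple by $\mm$. A factorisation of a signed
set through a sum of objects $\PP*J$ therefore equips it with a sign-reversing
involution. Conversely, a signed set with such an involution is a sum of copies
of $1+\mm$, which factors through $\PP$ by \eqref{eq:cosets}. For this reason
we call $\langle\PP\rangle$ the {\em involution principle}.
\end{para}

\subsection{Mackey functors}

\begin{para}{Notation.}
Let $\MM_P$ be the stable category of sum-preserving functors from
$\LL_P^{\mathrm{op}}$ to spectra. Limits and colimits in it are pointwise. Let
$y(J)\in\MM_P$ be the group completion of $\Map(-,J)$. Then
$\map(y(J),F)\simeq F(J)$, and the Barratt--Priddy--Quillen theorem gives
\begin{equation}\label{eq:BPQ}
y(J)(\e)\simeq\susp\widetilde J .
\end{equation}
Given $\NN$, let $F\to\ell F$ be the reflection onto the functors that vanish
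on $\NN$, and put
$$
\lambda(F):=(\ell F)(\e).
$$
The functor $\lambda$ preserves colimits, because the functors vanishing on
$\NN$ are closed under colimits.
\end{para}

\begin{lemma}\label{lem:mackey}
The spectrum $\lambda y(J)$ is the group completion of $\Map(\e,J)$ in
$\LL_P/\NN$, naturally in $J$. In particular $R_\NN\simeq\lambda y(\e)$. For
every $F$, the fibre of $F\to\ell F$ lies in the localising subcategory
generated by the $y(N)$, $N\in\NN$, and it is connective if $F$ is.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quotient}, the functors vanishing on $\NN$ are the
sum-preserving functors on $(\LL_P/\NN)^{\mathrm{op}}$. Among these,
$\ell y(J)$ corepresents evaluation at $J$, so the first claim is the Yoneda
lemma. The $y(N)$ are compact, so $\ell F$ is obtained by coning off the
non-zero maps $\Sigma^iy(N)\to F$ and repeating countably often. If $F$ is
connective, only $i\ge0$ occurs.
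\end{proof}

\section{The sphere spectrum}

Throughout this section $R=R_\NN$, and $K(n)$ is Morava $K$-theory of height
$n\ge1$ at the prime $p$. When $P=BA$ we write $A=A_p\times A'$, with $A_p$ the
Sylow $p$-subgroup. A complex character $\psi$ of $A'$ is also regarded as a
character of $A$. We denote by $\epsilon_\psi$ the primitive idempotent of
$\Q[A']$ on which $\psi$ is non-zero. Its denominators divide $|A'|$.

\subsection{What survives}\label{sub:survives}

\begin{lemma}\label{lem:survive}
Let $P=BA$. Let $E$ be a spectrum on which the integer $m$ acts invertibly, and
let $\epsilon\in\Z[\frac1m][A]$ be an idempotent. If
$\epsilon E_*(\widetilde N)=0$ for all $N\in\NN$, then
$\epsilon E_*(\Sph[A])\to\epsilon E_*(R)$ is an isomorphism.
\end{lemma}

\begin{proof}
The group $A$ acts on $\e$, and $F\mapsto\epsilon E_*(F(\e))$ is a homology
theory on $\MM_P$ which preserves sums. By \eqref{eq:BPQ} it vanishes on each
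$y(N)$. By Lemma~\ref{lem:mackey} it therefore vanishes on the fibre of
$y(\e)\to\ell y(\e)$.
\end{proof}

\begin{lemma}\label{lem:invisible}
Let $N=BG$ be an object over $BA$, and let $S$ be a Sylow $p$-subgroup of $G$.
If $\psi h$ is non-trivial on $C_G(S)$, then the spectrum
$\epsilon_\psi(\susp\widetilde N)_{(p)}$ is zero.
\end{lemma}

\begin{proof}
The groupoid $\widetilde N$ is the quotient $A/G$, with $G$ acting through $h$.
The map $j:A/S\to A/G$ is a covering of degree prime to $p$, so it is
surjective on $H_*(-;\Z_{(p)})$. Choose $g\in C_G(S)$ with $\psi h(g)\neq1$.
Since $g$ commutes with $S$, it defines a natural isomorphism from $j$ to
$h(g)\cdot j$. So $h(g)$ acts trivially on $H_*(\widetilde N;\Z_{(p)})$, and so
does its component $a\in A'$, which is a power of $h(g)$. The sum of the
elements of the subgroup generated by $a$ thus acts invertibly. But this sum is
annihilated by $\epsilon_\psi$, because $\psi(a)\ne1$. Hence
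$\epsilon_\psi H_*(\widetilde N;\Z_{(p)})=0$, and the Hurewicz theorem applies.
\end{proof}

\begin{prop}\label{prop:signs}
Let $P=\PP$ and let $\NN$ consist of non-orientable groupoids. Then
$\pi_0R=\Z$, with $\mm=-1$, and $\Sph\to R$ is a rational equivalence. It is a
$p$-local equivalence if $p$ is odd and, for each $BG\in\NN$, some odd element
of $G$ centralises a Sylow $p$-subgroup.
\end{prop}

\begin{proof}
For $N\in\NN$, the composite of a point $\e\to N$ with the span
$N\leftarrow\widetilde N\to\e$ is $1+\mm$. So $\mm=-1$ in $\pi_0R$, and
$\epsilon=(1-\mm)/2$ acts as the identity on $R[\frac12]$. Also
$\epsilon\,\Sph[\frac12][O(1)]\simeq\Sph[\frac12]$. Each $\widetilde N$ is
connected, so $\epsilon H_*(\widetilde N;\Q)=0$. The two equivalences now
follow from Lemma~\ref{lem:survive}, with $E=H\Q$ and, by
Lemma~\ref{lem:invisible}, with $E=\Sph_{(p)}$. Finally $\pi_0R$ is a quotient
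of $\Z[O(1)]/(1+\mm)=\Z$ by Lemma~\ref{lem:mackey}, and it has rank one.
\end{proof}

In $\PP*J$ the odd automorphism coming from $\PP$ is central, so the
proposition applies at all odd primes:

\begin{theorem}\label{thm:inv}
For the involution principle, $\pi_0R_{\langle\PP\rangle}=\Z$, and the unit
$\Sph\to R_{\langle\PP\rangle}$ is an equivalence of $E_\infty$-rings after
inverting $2$.\qed
\end{theorem}

\subsection{What is lost}

Here $P$ is arbitrary. For an object $BG\to P$, the group $G$ acts on $\e$
through $G\to\Omega P$, and hence acts on $R$ by multiplication.

\begin{lemma}\label{lem:norm}
If $BG\in\NN$, then $K(n)\wedge R_{hG}=0$ for all $p$ and $n$.
\end{lemma}

\begin{proof}
Sending a finite $G$-set $X$ to $X/G\to BG\to P$ defines a sum-preserving
functor from spans of finite $G$-sets to $\LL_P$. So
$X\mapsto K(n)\wedge(\ell y(\e))(X/G)$ is a spectral Mackey functor for $G$,
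that is, a genuine $G$-spectrum $Z$~\cite{GuM,Bar}. Its underlying spectrum is
$K(n)\wedge R$, and $Z^G=0$ because $BG\in\NN$. The norm map
$Z_{hG}\to Z^{hG}$ factors through $Z^G$, so it is null. Its cofibre $Z^{tG}$
is a module over $K(n)^{tG}$, which is zero for every finite group~\cite{GS}.
So the norm map is also an equivalence, and $Z_{hG}=0$.
\end{proof}

The next lemma is a standard fact, which we prove for convenience.

\begin{lemma}\label{lem:unip}
Let a finite $p$-group $H$ act on a spectrum $Y$. If $K(n)\wedge Y_{hH}=0$,
then $K(n)\wedge Y=0$.
\end{lemma}

\begin{proof}
Taking orbits in stages, we may assume that $H$ has order $p$. Let a generator
$t$ act on $W=\mathbb{C}$ by $\exp(2\pi i/p)$, and put $Z=K(n)\wedge Y$. A
complex orientation of $K(n)$ gives an equivariant equivalence
$Z\wedge S^W\simeq\Sigma^2Z$. The cofibre sequence $S(W)_+\to S^0\to S^W$ then
shows that $(Z\wedge S(W)_+)_{hH}=0$. The circle $S(W)$ has one free orbit of
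vertices and one of edges, so this spectrum is the cofibre of $1-t$ on $Z$.
Thus $1-t$ is invertible on the $\F_p$-vector space $\pi_*Z$. As $(1-t)^p=0$
there, $Z=0$.
\end{proof}

\begin{theorem}\label{thm:nogo}
Let $P$ be any connected space and $\NN$ any cancellation principle. Suppose
that for some $BG\in\NN$ the image of $G$ in $(\pi_0R)^\times$ is a $p$-group.
Then the identity of $L_{K(n)}R$ is annihilated by $|G|$ for all $n$, and
$\Sph_{(p)}$ is not a retract of $R_{(p)}$. This applies with $p=2$ whenever
$\pi_0R=\Z$, and whenever $P$ is the zero component of the sphere spectrum.
\end{theorem}

\begin{proof}
Let $G_0$ be the kernel of $G\to(\pi_0R)^\times$. Since
$R_{hG}=(R_{hG_0})_{h(G/G_0)}$, the two lemmas show that $R_{hG_0}$ is
$K(n)$-acyclic. The composite $R\to R_{hG_0}\to R$ of projection and transfer
is multiplication by $\sum_{g\in G_0}g=|G_0|$. So $|G_0|$ is zero on
$L_{K(n)}R$. This is false for $L_{K(n)}\Sph$, which has a ring map to Morava
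$E$-theory. For the last statement, the groups $\Z^\times$ and $\pi_1\Sph$ have
order two.
\end{proof}

\subsection{The criterion}

We return to $P=BA$ and prove a converse to Lemma~\ref{lem:invisible}.

\begin{para}{Generalised characters.}\label{HKR}
For a finite groupoid $X$, let $\Com_n(X)$ be the set of isomorphism classes of
points equipped with $n$ commuting automorphisms of $p$-power order. Let $E_n$
be Morava $E$-theory. By Hopkins, Kuhn and Ravenel \cite[Theorem~C]{HKR} there
is a faithfully flat $(\Q\otimes E_n^*)$-algebra $D$ such that
$D\otimes_{E_n^*}E_n^*(X)$ is the ring of functions $\Com_n(X)\to D$, naturally
in $X$.
\end{para}

\begin{lemma}\label{lem:visible}
Let $N=BG$ and let $S$ be a Sylow $p$-subgroup of $G$. Suppose that $\psi h$ is
trivial on $C_G(S)$, and that every abelian subgroup of $S$ is generated by $n$
elements. Then every simple $\F_p[A']$-module $U$ on which $\ker\psi$ acts
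trivially occurs in $K(n)_*(\widetilde N)$.
\end{lemma}

\begin{proof}
Let $V$ be maximal among the abelian normal subgroups of $S$, so that
$C_S(V)=V$. Put $C=C_G(V)$. It is normal in $N_G(V)$, which contains $S$, so
$C\cap S=V$ is a Sylow $p$-subgroup of $C$. As $V$ is central in $C$, we have
$C=V\times O$ with $O$ a characteristic subgroup of order prime to $p$. Now $S$
acts coprimely on $O$, whence $O=C_O(S)\,[O,S]$. The character $\psi h$ is
trivial on $p$-groups, on commutators and on $C_O(S)$. So it is trivial on $C$.

Let $N'=\widetilde N/A_p$. It is the $A'$-covering of $N$ given by the
component $h':G\to A'$ of the phase. An $n$-tuple of generators of $V$ defines
an element of $\Com_n(N')$ whose stabiliser in $A'$ is
$h'(C)\subset\ker\psi$. Let $\epsilon\in\Z_p[A']$ be the primitive idempotent
belonging to $U$. It acts non-trivially on the functions on $A'/h'(C)$, so
$\epsilon E_n^*(N')\ne0$ by \ref{HKR}. Therefore the summand
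$\epsilon L_{K(n)}\susp N'$ is non-zero, which means that
$\epsilon K(n)_*(N')\neq0$. The spectral sequence
$H_*(A_p;K(n)_*\widetilde N)\Rightarrow K(n)_*(N')$ now gives
$\epsilon K(n)_*(\widetilde N)\ne0$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $A$ be finite abelian, $\NN$ a cancellation principle over $BA$, and $p$ a
prime. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The unit $\Sph_{(p)}\to R_{(p)}$ has a retraction as a map of
spectra.
\item[\rm(b)] $K(n)_*R\neq0$ for infinitely many $n$.
\item[\rm(c)] There is a character $\psi$ of $A'$ such that, for every
$BG\in\NN$, the character $\psi h$ is non-trivial on the centraliser of a Sylow
$p$-subgroup of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (c). Lemmas~\ref{lem:survive} and~\ref{lem:invisible} give
$\epsilon_\psi R_{(p)}\simeq\epsilon_\psi\Sph_{(p)}[A]$. This is a non-zero
finite free $\Sph_{(p)}$-module. Its unit is not divisible by $p$, so is part
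of a basis. This proves (a), and clearly (a) implies (b).

Suppose (c) fails. For each of the finitely many $\psi$ choose a member of
$\NN$ violating the condition, and take $n$ large enough for
Lemma~\ref{lem:visible} to apply to all of them. Every simple
$\F_p[A']$-module has the same kernel as some $\psi$, so it occurs in
$K(n)_*(\widetilde N)$ for some $N\in\NN$. On the other hand, for
$N=BG\in\NN$ we have
$$
R_{hG}\simeq(R\wedge\widetilde N_+)_{hA}
\simeq\big((R\wedge\widetilde N_+)_{hA'}\big)_{hA_p}.
$$
By Lemmas~\ref{lem:norm} and~\ref{lem:unip} the inner spectrum is
$K(n)$-acyclic. As $|A'|$ is prime to $p$, the K\"unneth formula gives
$$
\big(K(n)_*R\otimes_{K(n)_*}K(n)_*\widetilde N\big)_{A'}=0 .
$$
If $K(n)_*R$ contained a simple module $U$, this would fail for any $N$ whose
homology contains the dual of $U$. So $K(n)_*R=0$ for all large $n$, and (b)
fails.
\end{proof}

In particular, the sufficient condition for a $p$-local equivalence in
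Proposition~\ref{prop:signs} is also necessary.

\begin{para}{Example: height one.}\label{ex:height-one}
Let $p$ be odd. Let $G$ be the group of bijections of $\F_{p^2}$ of the form
$x\mapsto ax+b$, declared even, or $x\mapsto ax^p+b$, declared odd. Put $N=BG$
and $\NN=\langle N\rangle$. The translations form a self-centralising Sylow
subgroup $S$ of rank two. So the proof above gives $K(n)_*R=0$ for all
$n\geq2$.

The elements of $p$-power order in the even subgroup form two conjugacy
classes, one of them trivial, so $\mm$ acts trivially on
$\Com_1(\widetilde N)$. Moreover $E_1^*(\widetilde N)$ is torsion free, being a
retract of $E_1^*(BS)$. By \ref{HKR} the idempotent $(1-\mm)/2$ annihilates it,
and hence annihilates $K(1)_*(\widetilde N)$. The same holds for each $N*J$ by
the K\"unneth formula, since its double cover is
$(\widetilde N\times\widetilde J)/O(1)$. By Lemma~\ref{lem:survive},
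$\Sph\to R$ is a $K(1)$-equivalence. This principle therefore keeps the
$p$-primary image of $J$ and discards every higher chromatic layer.
\end{para}

\subsection{Sixth roots of unity}

Regard $BA$ as an object over itself by the identity map. The principle
$\langle BA\rangle$ cancels a set with one element of each phase. For
$A=O(1)$ it is the involution principle.

\begin{theorem}\label{thm:six}
The unit $\Sph\to R_{\langle BA\rangle}$ has a retraction as a map of spectra
if and only if $|A|$ has at least two distinct prime factors.
\end{theorem}

\begin{proof}
If $A$ is a $p$-group, Theorem~\ref{thm:nogo} excludes a retraction. Otherwise
write $A=A_1\times A_2$ with non-trivial factors of coprime orders. Let $M_i$
be the fibre of the augmentation $\Sph[A_i]\to\Sph$, and let
$M=M_1\wedge M_2$. This is a non-zero finite sum of copies of $\Sph$, with an
action of $A$.

We claim that $M^{hA}=0$. We have $\pi_tM=\pi_t\Sph\otimes I_1\otimes I_2$,
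where $I_i\subset\Z[A_i]$ is the augmentation ideal. Given a prime $p$, choose
$i$ with $|A_i|$ prime to $p$. The idempotent that averages over $A_i$
annihilates $(\pi_tM)_{(p)}$, so $H^*(A;\pi_tM)_{(p)}=0$. Hence
$H^*(A;\pi_tM)=0$ for all $t$, and the claim follows from the Postnikov tower
of $M$.

Now define $F\in\MM_{BA}$ by
$$
F(J)=\map\big(y(J)(\e),M\big)^{hA}=\map(\susp\widetilde J,M)^{hA}.
$$
Then $F(\e)\simeq M$. A shear identifies $BA*J$ with the projection
$BA\times J\to BA$, whose fibre is $J$ with trivial $A$-action. So
$F(BA*J)\simeq\map(\susp J,M^{hA})=0$, and $F$ vanishes on
$\langle BA\rangle$. A basis element of $\pi_0M$ gives a map $y(\e)\to F$,
which therefore factors through $\ell y(\e)$. Evaluating at $\e$, we obtain a
map $R\to M$ taking the unit to that basis element. Compose it with the
corresponding coordinate $M\to\Sph$.
\end{proof}

\section{Exterior powers}

In this section $P=\PP$, the prime $p$ is fixed, and $\NN$ is a multiplicative
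principle consisting of non-orientable groupoids. Equations between spans are
read in the homotopy category of $\LL_\PP/\NN$. This is an additive category in
which $\mm=-1$.

\subsection{A Gauss sum}

For a linear endomorphism $t$ of $V_k=\F_p^k$, let $[t]$ be the induced
endomorphism of $BV_k$, where all arrows of $BV_k$ are even.

\begin{lemma}\label{lem:gauss}
Suppose that $\Lambda^p(BC_2)$ becomes zero in $\LL_\PP/\NN$. Then, as
endomorphisms of $BV_1$,
\begin{equation}\label{eq:relation}
\sum_{a\in\F_p^\times}[a]=(p-1)\,[0].
\end{equation}
\end{lemma}

\begin{proof}
Write $X=BV_1$. For $p=2$, let $i:X*X\to\Lambda^2X$ be the quotient map. By
\eqref{eq:cosets}, $i^\top\circ i$ is the identity minus the interchange of the
factors, so these two maps are equal. Precomposing with the inclusion of the
first factor and postcomposing with the first projection gives $[1]=[0]$.

Let $p$ be odd. The object $\Lambda^p(1)=B\Sigma_p$ is a retract of
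$\Lambda^p(BC_2)$, so it becomes zero. Regard $\Sigma_p$ as the permutations of
$\F_p$. The translations are even, so we can apply \eqref{eq:cosets} to
$i:X\to B\Sigma_p$. The double cosets in the normaliser of $V_1$ are
represented by the maps $x\mapsto ax$. The sign of such a map is the Legendre
symbol $\chi(a)$, since a generator of $\F_p^\times$ acts as a $(p-1)$-cycle.
Every other double coset has $p^2$ elements and contributes
$\pm(X\leftarrow1\to X)$. If $m$ is the sum of these signs, then counting
$\Sigma_p$ with signs gives $0=p\sum_a\chi(a)+p^2m$, so $m=0$. Therefore
$$
\gamma:=\sum_{a\in\F_p^\times}\chi(a)\,[a]=i^\top\circ i=0 .
$$
For endomorphisms $f,g$ of $X$, let $f\star g$ be the composite of the diagonal
$X\to X*X$, then $f*g$, then the addition $X*X\to X$. This product is
biadditive and $[a]\star[b]=[a+b]$. The sum $\sum_a\chi(a(c-a))$ equals
$\chi(-1)(p-1)$ for $c=0$ and $-\chi(-1)$ otherwise. Hence
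$$
0=\gamma\star\gamma=\chi(-1)\Big((p-1)[0]-\sum_{c\ne0}[c]\Big),
$$
which is \eqref{eq:relation}.
\end{proof}

\subsection{Reduction to $p$-groups}

A {\em $p$-groupoid} is a finite groupoid whose automorphism groups are
$p$-groups. The members of $\NN$ need not be $p$-groupoids. Nevertheless:

\begin{lemma}\label{lem:pgroups}
If $F\in\MM_\PP$ is $p$-local and vanishes on all $p$-groupoids over $\PP$,
then $\lambda(F)=0$.
\end{lemma}

\begin{proof}
Let $\TT$ be the class of such functors. It is closed under colimits and
shifts. For $N=BG\in\NN$, the Burnside ring of $G$ acts on $y(N)$, a $G$-set
$X$ acting by the span $N\leftarrow X/G\to N$. By Dress~\cite{Dress}, the
$p$-local Burnside ring contains an idempotent $d$ whose number of fixed points
is $1$ for $p$-subgroups and $0$ for all other subgroups. Thus $d$ restricts to
$1$ along every homomorphism from a $p$-group. Since the table of marks is
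triangular, $d$ is a combination of orbits whose stabilisers are $p$-groups.
So $d$ acts as zero on $F(N)$ for each $F\in\TT$.

We claim that $y'(N):=(1-d)\,y(N)_{(p)}$ belongs to $\TT$. Let $I$ be a
$p$-groupoid. The $E_\infty$-monoid $\Map(I,N)$ is free on the finite groupoid
$T$ of integral spans with connected apex, so $y(N)(I)\simeq\susp T$. Let
$T'\to T$ be given by a Sylow $p$-subgroup in each component. By transfer,
$\susp T'\to\susp T$ is $p$-locally split surjective. The family of spans
$T'\to\Map(I,N)$ is the same thing as one span $f:I*T'\to N$, and it factors as
$$
T'\longrightarrow\Map(I,I*T')\stackrel{f\circ-}\longrightarrow\Map(I,N).
$$
Hence $y(f)$, evaluated at $I$, is surjective on $p$-local homotopy groups. The
apex of $f$ covers the $p$-groupoid $I*T'$, so it is a $p$-groupoid, and $d$
restricts to $1$ on it. Thus $d\circ f=f$. It follows that $1-d$ is zero on
$\pi_*y(N)(I)_{(p)}$, which proves the claim.

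Now let $F\in\TT$. Cone off maps from shifts of the $y'(N)$, $N\in\NN$, to
obtain $F\to F'$ with $\map(y'(N),F')=0$. By the claim $F'\in\TT$. Both $d$ and
$1-d$ act as zero on $F'(N)$, so $F'$ vanishes on $\NN$. The fibre of $F\to F'$
is in the localising subcategory generated by the $y(N)$. So $F'\simeq\ell F$,
and $\lambda(F)=F'(\e)=0$.
\end{proof}

\begin{para}{Negligible functors.}\label{negligible}
We now compare with the theory without signs, $P=1$, whose representable
functors we denote by $y_1$. There are two sum-preserving functors
$c,u:\LL_\PP\to\LL_1$, namely the double cover $c(I)=\widetilde I$ and the
underlying groupoid $u(I)=I$. For a finite groupoid $X$ we have
\begin{equation}\label{eq:cu}
c^*y_1(X)\simeq y(X),\qquad\qquad u^*y_1(X)\simeq y(\PP*X),
\end{equation}
naturally in maps of $X$. Indeed, given a covering $M\to I$, a map $M\to X$
over $\PP$ is a map of groupoids together with a lift $M\to\widetilde I$, and a
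map $M\to\PP*X$ over $\PP$ is just a map of groupoids $M\to X$.

Call $F\in\MM_1$ {\em negligible} if $\lambda(c^*F)/p=0$ and
$\lambda(u^*F)/p=0$. The negligible functors form a localising subcategory. By
Lemma~\ref{lem:pgroups}, $F$ is negligible whenever $F/p$ vanishes on
$p$-groupoids.
\end{para}

\subsection{The Whitehead resolution}

For a spectrum $Y$, define $b(Y)\in\MM_1$ by
$b(Y)(I)=\map(y_1(I)(1),Y)=\map(\susp I,Y)$. The functor $b$ is exact. Let
$\uZ$ be the connective cover of $b(H\Z)$. Thus $\uZ(I)$ is the group of
functions $\pi_0I\to\Z$, and a span acts by restricting along its right leg and
summing over the fibres of its left leg.

\begin{para}{Three theorems.}\label{inputs}
Let $\SP^n$ be the $p$-completed $n$th symmetric product of the sphere
spectrum. These spectra map compatibly to $H\Z_p$. Put $L(0)=\SP^1=\Sph_p$ and
$L(k)=\Sigma^{-k}(\SP^{p^k}/\SP^{p^{k-1}})$. We use the following results.
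\begin{enumerate}
\item[(S)] {\em The Segal conjecture}~\cite{Car}, in the form
of~\cite{LMM}. For finite $p$-groups $G$ and $V$, the natural map
$y_1(BV)(BG)\to\map(\susp BG,\susp BV)$ is an equivalence after $p$-completion.

\item[(MP)] {\em The Steinberg splitting}~\cite{MP}. For $k\ge1$ the spectrum
$L(k)$ is connected, and is a retract of the $p$-completion of
$e_k\susp BV_k$. Here $e_k\in\Z_{(p)}[GL_k(\F_p)]$ is the Steinberg idempotent.
Up to a unit it is the product of the sum of the invertible upper triangular
matrices and the signed sum of the permutation matrices.

\item[(W)] {\em The Whitehead conjecture}~\cite{Kuhn82,KP}, as stated in
\cite[\S1.4]{Kuhn}. The sequence of connecting maps
$$
\cdots\longrightarrow L(2)\longrightarrow L(1)\longrightarrow
L(0)\longrightarrow H\Z_p\longrightarrow0
$$
becomes exact on applying $[Y,-]$, for every suspension spectrum $Y$.
\end{enumerate}
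\end{para}

\begin{lemma}\label{lem:Lk}
If \eqref{eq:relation} holds, then $b(L(k))$ is negligible for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $\delta_k=(p-1)^{-k}\sum_t[t]$, summed over the invertible diagonal
matrices $t$. Then $\delta_k$ and $\tau_k:=\delta_k-[0]$ are idempotent
endomorphisms of $y_1(BV_k)_{(p)}$. The $k$th power of \eqref{eq:relation} under
$*$ says that $(p-1)^k\tau_k$ is zero on $BV_k$ in $\LL_\PP/\NN$. It is then
also zero on $\PP*BV_k$. By \eqref{eq:cu} and Lemma~\ref{lem:mackey}, the
summand $\tau_k\,y_1(BV_k)_{(p)}$ is negligible. Let $Y_k$ be the
$p$-completion of $\susp BV_k$. By (S), the map from that summand to
$b(\tau_kY_k)$ is a mod $p$ equivalence on $p$-groupoids. So $b(\tau_kY_k)$ is
negligible.

It remains to see that $L(k)$ is a retract of $\tau_kY_k$. The sum of the
triangular matrices absorbs $\delta_k$, so $e_k\delta_ke_k=e_k$. By (MP),
$L(k)$ is therefore a retract of $\delta_kY_k\simeq\tau_kY_k\vee\Sph_p$. The
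retraction is null on $\Sph_p$, because $L(k)$ is connected and $p$-complete.
\end{proof}

\begin{lemma}\label{lem:degree}
If \eqref{eq:relation} holds, then the map $y_1(1)\to\uZ$ corresponding to
$1\in\uZ(1)$ has negligible cofibre.
\end{lemma}

\begin{proof}
Put $F=\colim_k b(\SP^{p^k})$. The map $y_1(1)\to b(\Sph_p)$ has negligible
cofibre by (S), and so has $b(\Sph_p)\to F$ by Lemma~\ref{lem:Lk}.

The functor $b$ does not commute with this colimit, so we compute $F(BG)$
directly, for $G$ a $p$-group. The filtration gives a convergent spectral
sequence
$$
E^1_{k,i}=[\Sigma^i\susp BG,L(k)]\ \Longrightarrow\ \pi_{k+i}F(BG),
$$
whose first differential is induced by the connecting maps. By (S) and (MP),
$b(L(k))(BG)$ is a retract of the $p$-completion of a connective spectrum. So
the rows with $i<0$ vanish. By (W), the row with index $i\ge0$ is a resolution
of $[\Sigma^i\susp BG,H\Z_p]$, which is $\Z_p$ for $i=0$ and zero for $i>0$.
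Thus $F(BG)$ is concentrated in degree zero, where it maps isomorphically to
$H^0(BG;\Z_p)$.

Let $F_{\ge0}$ be the connective cover of $F$, and $\uZ_p$ that of $b(H\Z_p)$.
We have shown that both maps $F\leftarrow F_{\geq0}\to\uZ_p$ are equivalences
on $p$-groupoids, so their cofibres are negligible. Since $y_1(1)$ is
connective, its map to $F$ lifts to $F_{\ge0}$, and the composite
$y_1(1)\to\uZ_p$ has negligible cofibre. This composite is the map of the lemma
followed by the mod $p$ equivalence $\uZ\to\uZ_p$.
\end{proof}

\begin{prop}\label{prop:collapse}
If $\PP$ becomes zero in $\LL_\PP/\NN$ and \eqref{eq:relation} holds, then
$(R_\NN)_{(p)}\simeq H\Z_{(p)}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:degree} and \eqref{eq:cu}, the maps
$$
R_\NN=\lambda y(\e)\longrightarrow\lambda(c^*\uZ),
\qquad\qquad
0=\lambda y(\PP)\longrightarrow\lambda(u^*\uZ)
$$
are mod $p$ equivalences. Pulling back functions along $\widetilde I\to I$
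commutes with restriction and with summation over fibres, so it defines an
injection $u^*\uZ\to c^*\uZ$. Let $\uZ^{\mathrm{or}}$ be the cokernel. Then
$R_\NN\to\lambda(\uZ^{\mathrm{or}})$ is a mod $p$ equivalence.

A non-orientable $N$ has a connected double cover, so
$\uZ^{\mathrm{or}}(N)=0$. Hence $\uZ^{\mathrm{or}}$ already vanishes on $\NN$,
and $\lambda(\uZ^{\mathrm{or}})=\uZ^{\mathrm{or}}(\e)=H\Z$. The resulting map
$R_\NN\to H\Z$ sends the unit to a generator, namely the characteristic
function of one of the two points of $\widetilde\e$. It is therefore a rational
equivalence by Proposition~\ref{prop:signs}. Being an equivalence both
rationally and mod $p$, it is a $p$-local equivalence.
\end{proof}

\subsection{From the sphere spectrum to the integers}

\begin{theorem}\label{thm:main}
For $n\geq2$ let
$\EE_n=\langle\Lambda^2(BC_2),\dots,\Lambda^n(BC_2)\rangle$. Then
$\pi_0R_{\EE_n}=\Z$, and the unit induces isomorphisms
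$$
(\pi_i\Sph)[\tfrac1{n!}]\ \simeq\ \pi_iR_{\EE_n}\qquad\text{for all }i>0.
$$
For the union $\EE_\infty$ of these principles, $R_{\EE_\infty}\simeq H\Z$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:signs}, $\pi_0$ is $\Z$ and the higher homotopy groups
are torsion, so we may work one prime at a time.

Let $p>n$. The automorphism group $C_2\wr\Sigma_k$ of $\Lambda^k(BC_2)$ has
order prime to $p$ for $k\le n$, and contains an odd element. In
$\Lambda^k(BC_2)*J$, every Sylow $p$-subgroup lies in the second factor, so
commutes with that element. By Proposition~\ref{prop:signs} the unit is a
$p$-local equivalence.

Let $p\le n$, allowing $n=\infty$. The object $\PP=\Lambda^2(1)$ is a retract
of $\Lambda^2(BC_2)$, so it becomes zero, and \eqref{eq:relation} holds by
Lemma~\ref{lem:gauss}. By Proposition~\ref{prop:collapse} there is no
$p$-torsion.
\end{proof}

\begin{cor}\label{cor:det}
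Let $\mathcal{D}$ be a semiadditive symmetric monoidal category whose tensor
product distributes over sums. Suppose there is a sum-preserving symmetric
monoidal functor $\LL_\PP\to\mathcal{D}$ which sends $\Lambda^kX$ to zero
whenever $k$ exceeds the number of components of $X$. Then the endomorphisms of
the unit of $\mathcal{D}$ form an $E_\infty$-algebra over $H\Z$.
\end{cor}

\begin{proof}
The functor kills $\EE_\infty$, so it factors through $\LL_\PP/\EE_\infty$ as a
symmetric monoidal functor. The scalars of that category are $H\Z$.
\end{proof}

\begin{para}{Remark: any set of primes.}
The primes can also be removed independently of each other. For $p$ odd, let
$D_p$ be the dihedral group of order $2p$, with the reflections odd. If $BD_p$
becomes zero, \eqref{eq:cosets} gives $[1]=[-1]$ on $BV_1$. Applying
$-\star[1]$ gives $[2]=[0]$, and composing with $[a/2]$ gives $[a]=[0]$ for all
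$a$. So \eqref{eq:relation} holds. Now let $\Pi$ be any set of primes
containing $2$, and let $\NN$ be generated by $\Lambda^2(BC_2)$ and the $BD_p$
for odd $p\in\Pi$. The orders of these groups involve only primes in $\Pi$, so
the proof of Theorem~\ref{thm:main} applies and gives
$\pi_iR_\NN\simeq(\pi_i\Sph)[\Pi^{-1}]$ for $i>0$. By Theorem~\ref{thm:nogo},
the requirement $2\in\Pi$ cannot be dropped.
\end{para}

\end{document}
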